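\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb, amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\GL{{\rm GL}}
\def\disc{{\rm disc}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fp{{\mathfrak p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Thue equations and the unit theorem]{Thue equations failing the integral Hasse principle: \\ a proof by the unit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhtari and Bhargava showed that, for each nonzero integer $h$ and each $n\geq 3$, a positive proportion of integral binary forms of degree $n$ are maximal and represent $h$ everywhere locally but not globally. The forms are ordered by height or, for classes of cubic forms, by absolute discriminant. We give a short proof for both orderings. It uses no Diophantine approximation and no bound for the number of solutions of a Thue equation. Insolubility comes instead from Dirichlet's unit theorem and the pigeonhole principle.
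\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a nonzero integer. This note is about {\it Thue equations}
\begin{equation}\label{thue}
F(x,y)=h,
\end{equation}
with $F$ an integral binary form of degree $n\geq 3$ and nonzero discriminant, that are insoluble in integers for no obvious reason.

There are two obvious reasons. The equation may be insoluble over $\R$ or over some $\Z_p$. It may also inherit its insolubility from an integral form $E$ of which $F$ is a {\it proper subform}, meaning that $F(x,y)=E(ax+by,cx+dy)$ for integers $a,b,c,d$ with $|ad-bc|>1$. A form that is not a proper subform of any integral form is called {\it maximal}. We give a simple proof of the following two theorems of Akhtari and Bhargava~\cite{AB}.

\begin{thm}\label{cubic}
Fix an integer $h\neq0$, and order the $\GL_2(\Z)$-classes of integral binary cubic forms by absolute discriminant. Then a positive proportion of the classes consist of forms $F$ such that
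\begin{enumerate}[{\rm (i)}]
\item equation \eqref{thue} is soluble over $\R$ and over $\Z_p$ for every prime $p;$
\item equation \eqref{thue} is insoluble over $\Z;$ and
\item $F$ is maximal.
\end{enumerate}
\end{thm}

That is, if $N(Y)$ counts the classes with $0<|\disc(F)|<Y$, and $N_h(Y)$ counts those among them that satisfy (i)--(iii), then
$$\liminf_{Y\to\infty} N_h(Y)/N(Y)>0.$$
In general degree one uses the {\it height} of a form, the largest absolute value of a coefficient.

\begin{thm}\label{general}
Fix integers $h\neq0$ and $n\geq3$, and order the integral binary forms of degree $n$ by height. Then a positive proportion of them satisfy {\rm (i)}, {\rm (ii)} and {\rm (iii)}.
\end{thm}

That is, for large $Y$ there are $\gg Y^{n+1}$ such forms of height less than $Y$.

The proof in \cite{AB} uses a reduction of Bombieri and Schmidt \cite{BS} to distribute the solutions of one equation $F(x,y)=hm$ among many equations $G_j(x,y)=h$. It then applies a theorem of Akhtari \cite{Ak}, which bounds the number of primitive solutions in terms of $n$ alone once $|\disc(F)|$ is large compared with $|hm|$. This bound is the deep part of the argument. Bengoechea \cite{Ben} treats several values of $h$ at once, using a similar bound of Gy\H{o}ry. Faye \cite{Faye} reproves Theorem~\ref{general} without (iii), using a count of small solutions and the quantitative subspace theorem. Each of these proofs thus rests on a quantitative form of Thue's finiteness theorem.

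Two other works are related. Alp\"oge, Bhargava and Shnidman \cite{ABS} prove an analogue of Theorem~\ref{cubic} for $h=1$ and index forms of cubic fields, by comparing the number of fields of a given discriminant with the rank of an elliptic curve. Marques \cite{Mar} has announced that $100\%$ of forms fail to represent $h$, but, as noted in \cite[Remark~1.2]{Faye}, his argument does not appear to cover large solutions.

We keep the outline of \cite{AB}: to each $F$ in a family of positive density we attach several locally soluble equations $G_j(x,y)=h$, and we show that they cannot all be soluble. The difference lies in the auxiliary primes. In \cite{AB} the form $F$ splits completely modulo these primes, whereas we make it {\it Eisenstein} at primes $p_1,\ldots,p_k$, and put
$$G_j(x,y)=F(p_jx,y)/p_j .$$
In the field $K$ defined by $F$ we then have $(p_j)=\fp_j^n$. A solution of $G_j(x,y)=h$ confines $\fp_j$ to one of boundedly many ideal classes. Only boundedly many $\fp_j$ can share a class, because the unit group of $K$ has bounded rank. So some $G_j$ fails to represent $h$ when $k$ is large. The principle that many totally ramified primes give many ideal classes is classical; see Brumer and Rosen \cite{BR} and especially Roquette and Zassenhaus \cite{RZ}. Our contribution is to use it in place of a bound for the number of solutions.

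The resulting proof does not need even Thue's finiteness theorem, and it treats all $n$ and $h$ together. It also dispenses with the iterated reduction, with Hilbert's irreducibility theorem, and with the Davenport--Heilbronn sieve. Beyond textbook algebraic number theory we quote two results, both already needed in \cite{AB}. These are Weil's bound, for local solubility, and Davenport's count of cubic forms, for the denominator $N(Y)$. The proportion we obtain is very small, and we do not try to optimize it.

Section~\ref{prelim} contains two routine lemmas, and Section~\ref{eis} contains the main step. We prove Theorem~\ref{general} in Section~\ref{proofgeneral} and obtain Theorem~\ref{cubic} from the same forms in Section~\ref{proofcubic}.

\section{Preliminaries}\label{prelim}

Fix $n\geq3$ and $h\neq0$. We write
$$F(x,y)=a_0x^n+a_1x^{n-1}y+\cdots+a_ny^n,\qquad f(x)=F(x,1),$$
and identify $F$ with the point $(a_0,\ldots,a_n)$. Call $F$ {\it good} at a prime $p$ if its reduction modulo $p$ is nonzero and has a linear factor of multiplicity one over $\overline{\F}_p$. Otherwise call it {\it bad} at $p$.

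Hensel's lemma and homogeneity give the following criterion.
\begin{enumerate}
\item[$(*)$] If $p\nmid n$, and for some $v\in\Z_p^2$ the ratio $F(v)/c$ is a $p$-adic unit that is an $n$-th power modulo $p$, then $F$ represents $c$ over $\Z_p$.
\end{enumerate}
Indeed, $F(v)/c=z^n$ with $z\in\Z_p^\times$, and so $F(v/z)=c$.

\begin{lemma}\label{weil}
If $p>n^4$ and $F$ is good at $p$, then $F$ represents every $c\in\Z_p^\times$ over $\Z_p$.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ if necessary, we may assume that $f$ has a simple root in $\overline{\F}_p$. Weil's bound \cite[Theorem~5.41]{LN} states that
$$\Bigl|\sum_{x\in\F_p}\chi(g(x))\Bigr|\leq(\deg g-1)\sqrt p$$
if $\chi$ is a multiplicative character of order $d>1$ and $g\in\F_p[x]$ is not a constant times a $d$-th power. It applies to $g=f/c$ for every $d>1$. Setting $\chi(0)=0$ for all $\chi$, we get
$$\sum_{x\in\F_p}\ \sum_{\chi^n=1}\chi(f(x)/c)\ \geq\ p-n-(n-1)^2\sqrt p\ >\ 0 .$$
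Hence some $f(x)/c$ is a nonzero $n$-th power modulo $p$, and $(*)$ applies.
\end{proof}

The next lemma is a special case of Ekedahl's sieve \cite{Ek}. We include a proof.

\begin{lemma}\label{sieve}
There is an integer $P_0=P_0(n)$ with the following property. Fix a positive integer $M$ divisible by all primes $p\leq P_0$, an integral form $F_0$, and a cube $\cB\subset[-1,1]^{n+1}$ on which $a_0\neq0$, given as a product of closed intervals of length $\delta>0$. Then for large $X$ there are $\gg X^{n+1}$ integral forms $F\in X\cB$ that satisfy $F\equiv F_0\pmod M$ and are good at every prime $p\nmid M$.
\end{lemma}

\begin{proof}
Put $T=\delta X/M$. There are $T^{n+1}+O(X^n)$ integral forms $F\in X\cB$ with $F\equiv F_0\pmod M$. We bound the number of these that are bad at some $p\nmid M$.

First let $p\leq X$. A form over $\F_p$ with no simple factor can be written as $cA^2B^3$, where $c$ is a constant and $\deg A+\deg B\leq\lfloor n/2\rfloor\leq n-2$. So there are at most $Cp^{n-1}$ such forms, with $C=C(n)$. Each is the reduction of at most $(T/p+1)^{n+1}$ of our $F$. These primes therefore remove at most
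$$2^{n+1}C\sum_{P_0<p\leq X}\Bigl(\frac{T^{n+1}}{p^2}+p^{n-1}\Bigr)\leq\frac12T^{n+1}+O(X^n)$$
forms, if we take $P_0\geq2^{n+2}C$.

Now let $p>X>n$, so that $p\nmid na_0$. Put $g=f-a_n$ and
\begin{equation}\label{critical}
D(t)=\disc_x\bigl(g(x)+t\bigr)=\pm\, n^na_0^{n-1}\prod_{g'(\xi)=0}\bigl(t+g(\xi)\bigr),
\end{equation}
where the roots $\xi$ are counted with multiplicity. Let $\Delta\in\Z[a_0,\ldots,a_{n-1}]$ be the discriminant of $D(t)$. It is not the zero polynomial, since $x^n-nx$ has $n-1$ distinct critical values. Thus only $O(X^n)$ of our forms have $\Delta=0$.

If $F$ is bad at $p$, then $\deg\gcd(f,f')\geq n/2>1$ over $\F_p$. So at least two factors of \eqref{critical}, taken over $\overline{\F}_p$, vanish at $t=a_n$, and $p$ divides both $\Delta$ and $D(a_n)$. Fix $a_0,\ldots,a_{n-1}$ with $\Delta\neq0$. As $|\Delta|\leq X^{O(1)}$, only $O(1)$ primes $p>X$ divide $\Delta$. For each of them, at most $2(n-1)$ integers $a_n\in[-X,X]$ satisfy $p\mid D(a_n)$. Hence the primes $p>X$ remove $O(X^n)$ forms in all.
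\end{proof}

\section{Forms that are Eisenstein at many primes}\label{eis}

We say that $F$ is {\it Eisenstein} at $p$ if $p$ divides $a_1,\ldots,a_n$, while $p\nmid a_0$ and $p^2\nmid a_n$. Then $f$ is irreducible, and $p$ is totally ramified in the field generated by a root of $f$. Let $\omega(h)$ be the number of primes dividing $h$.

\begin{prop}\label{key}
Let $p_1,\ldots,p_k$ be distinct primes not dividing $nh$, where $k>n^{n(\omega(h)+1)}$. Let $F$ be an integral form of degree $n$ and content $1$ that is Eisenstein at each $p_j$. Then at least one of the equations
$$F(x,y)=hp_j\qquad(j=1,\ldots,k)$$
has no solution in integers.
\end{prop}

\begin{proof}
Let $K=\Q(\theta)$, where $f(\theta)=0$. Then $(p_j)=\fp_j^n$ for a prime ideal $\fp_j$ of norm $p_j$. The fractional ideal $\fa=(1,\theta)$ has norm $1/|a_0|$. Indeed, by Gauss's lemma in a splitting field, the ideal $a_0\prod_\sigma(1,\sigma\theta)$ is the content of $f=a_0\prod_\sigma(x-\sigma\theta)$, which is $(1)$.

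Let $U\subset K^\times$ be the group of elements that are units at all prime ideals not dividing $h$. At most $n\omega(h)$ prime ideals divide $h$. By Dirichlet's unit theorem for $S$-units \cite[Ch.~I, \S11]{Neu}, $U$ is therefore the product of a finite cyclic group and a free abelian group of rank at most $n-1+n\omega(h)$. Hence
\begin{equation}\label{units}
|U/U^n|\leq n^{n(\omega(h)+1)}<k.
\end{equation}

Suppose that for every $j$ there are integers $x_j,y_j$ with $F(x_j,y_j)=hp_j$. The element $\alpha_j=x_j-\theta y_j$ lies in $\fa$ and has norm $hp_j/a_0$. So $\alpha_j\fa^{-1}$ is an integral ideal of norm $|h|p_j$. As $\fp_j$ is the only prime above $p_j$, we obtain
$$(\alpha_j)=\fa\,\fp_j\,\fb_j,$$
with $\fb_j$ integral of norm $|h|$. Consequently
$$u_j=\Bigl(\frac{\alpha_j}{\alpha_1}\Bigr)^{n}\,\frac{p_1}{p_j}$$
generates the ideal $(\fb_j\fb_1^{-1})^n$, and so lies in $U$.

By \eqref{units}, there are $i\neq j$ with $u_i/u_j\in U^n$. Then $p_i/p_j$ is an $n$-th power in $K$, so $K$ contains a root of $t^n-p_ip_j^{n-1}$. This polynomial is Eisenstein at $p_i$, so the root generates $K$. Its discriminant is $\pm n^n(p_ip_j^{n-1})^{n-1}$, so only primes dividing $np_ip_j$ ramify in $K$. But any third prime $p_l$ in our list ramifies in $K$, a contradiction.
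\end{proof}

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

\subsection{Choice of the primes $p_j$ and the forms $F$}\label{construction}

Put
$$k=n^{n(\omega(h)+1)}+1,\qquad P=\max(P_0,\,n^4,\,|h|).$$
Choose primes $P<p_1<\cdots<p_k$ in turn, with $p_j$ splitting completely in the splitting field of
\begin{equation}\label{split}
\prod_{i<j}(t^{p_i}-1)(t^n-p_i).
\end{equation}
This is possible because infinitely many primes split completely in any number field. For $i<j$ we then have $p_j\equiv1\pmod{p_i}$, and $p_i$ is an $n$-th power modulo $p_j$. Thus {\it each of the primes $p_1,\ldots,p_k$ is an $n$-th power modulo each of the others.}

Call an integral form $F$ of degree $n$ {\it admissible} if $a_0h>0$ and
\begin{enumerate}[{\rm (a)}]
\item $F\equiv h(x^n+p_iy^n)\pmod{p_i^2}$ for $i=1,\ldots,k$;
\item $F\equiv xy^{n-1}\pmod p$ for every prime $p\leq P$;
\item $F$ is good at all remaining primes.
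\end{enumerate}
For admissible $F$, define
$$G_j(x,y)=\frac{F(p_jx,y)}{p_j}\qquad(j=1,\ldots,k).$$
These forms are integral, because $p_j\mid a_n$.

\subsection{Some $G_j$ does not represent $h$}

An admissible form $F$ is nonzero modulo every prime, so it has content $1$. By (a) it is Eisenstein at each $p_j$. Proposition~\ref{key} gives an index $j$ such that $F$ does not represent $hp_j$ over $\Z$. Then $G_j$ does not represent $h$ over $\Z$.

\subsection{Every $G_j$ represents $h$ everywhere locally}\label{local}

Over $\R$ this follows from $a_0h>0$. Over $\Z_{p_j}$ it follows from $(*)$, since $G_j(0,1)\equiv h\pmod{p_j}$.

At any other prime $p$ the number $p_j$ is a unit, so it is enough to show that $F$ represents $hp_j$ over $\Z_p$. If $p=p_i$ with $i\neq j$, then $F(1,0)/(hp_j)\equiv p_j^{-1}$ is an $n$-th power modulo $p$, and $(*)$ applies. If $p\leq P$, then $f(x)\equiv x\pmod p$, and $f(x)=hp_j$ is soluble by Hensel's lemma. At the remaining primes, Lemma~\ref{weil} applies.

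\subsection{Every $G_j$ is maximal}

Suppose that $G_j(v)=E(Av)$, where $E$ is an integral form and $A$ is an integer matrix whose determinant is divisible by a prime $p$. Then $A$ has rank at most one modulo $p$. This has two consequences. First, $G_j$ is a constant times the $n$-th power of a linear form modulo $p$, so it is bad at $p$. Second, there is an integer vector $(x,y)\notin p\Z^2$ that $A$ maps into $p\Z^2$, and for this vector $p^n\mid G_j(x,y)$.

If $p\notin\{p_1,\ldots,p_k\}$, then $F$ is good at $p$ by (b) or (c), and hence so is $G_j$. This contradicts the first consequence.

If $p\in\{p_1,\ldots,p_k\}$, then (a) shows that $p^2\mid F(w)$ only for $w\in p\Z^2$. Since $p^n\mid F(p_jx,y)$, we get $(p_jx,y)\in p\Z^2$. Hence $p\mid y$, $p\nmid x$ and $p=p_j$. But then
$$G_j(x,y)=p^{n-1}F(x,y/p)\quad\text{and}\quad F(x,y/p)\equiv hx^n\not\equiv0\pmod p,$$
which contradicts $p^n\mid G_j(x,y)$.

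\subsection{The forms $G_j$ make up a positive proportion}\label{count}

Fix a small cube $\cB$ centred at the real form $\pm\frac12(x^n-xy^{n-1})$, where the sign is that of $h$. We take it so small that $\cB\subset[-1,1]^{n+1}$ and $a_0h>0$ on $\cB$. When $n=3$ the centre has positive discriminant, and we also require $\disc>0$ on $\cB$.

By the Chinese remainder theorem, (a) and (b) amount to one congruence $F\equiv F_0$ modulo $M=(p_1\cdots p_k)^2\prod_{p\leq P}p$. By Lemma~\ref{sieve}, $X\cB$ contains $\gg X^{n+1}$ admissible forms. Let $\cG(X)$ be the set of forms $G_j$ that arise from these and satisfy (i)--(iii). We have shown that every admissible $F\in X\cB$ contributes to $\cG(X)$. A given form $G$ arises from at most $k$ forms $F$, since $F(x,y)=p_jG(x/p_j,y)$ for some $j$. Hence
\begin{equation}\label{many}
\#\cG(X)\gg X^{n+1}
\end{equation}
for all large $X$. Every form in $\cG(X)$ has height at most $p_k^{n-1}X$, so this proves Theorem~\ref{general}. \qed

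\section{Proof of Theorem \ref{cubic}}\label{proofcubic}

Let $n=3$. Properties (i)--(iii) depend only on the $\GL_2(\Z)$-class of a form. We show that $N_h(Y)\gg Y$ and $N(Y)\ll Y$.

\subsection{The forms $G_j$ lie in many classes}

The discriminant is positive on the compact set $\cB$, and $\disc(G_j)=p_j^2\,\disc(F)$. So every $G\in\cG(X)$ has $\disc(G)\asymp X^4$. Its Hessian
$$H_G=\tfrac14\,(G_{xy}^2-G_{xx}G_{yy})$$
is a quadratic form with coefficients $O(X^2)$ and discriminant $-3\,\disc(G)$. The two eigenvalues of $H_G$ are thus $O(X^2)$, and their product is positive and $\gg X^4$. It follows that
$$|H_G(v)|\asymp X^2\|v\|^2\qquad(v\in\R^2),$$
uniformly for $G\in\cG(X)$.

Suppose that $G$ and $G\circ\gamma$ both lie in $\cG(X)$, with $\gamma\in\GL_2(\Z)$. Since $H_{G\circ\gamma}=H_G\circ\gamma$, we get $\|\gamma v\|\asymp\|v\|$, so the entries of $\gamma$ are bounded. Each class therefore contains $O(1)$ elements of $\cG(X)$. By \eqref{many}, there are $\gg X^4$ classes that satisfy (i)--(iii) and have positive discriminant $O(X^4)$. Hence $N_h(Y)\gg Y$ for large $Y$.

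\subsection{The total number of classes}

Davenport \cite{Dav} proved that there are $O(Y)$ classes of irreducible integral binary cubic forms with $|\disc|<Y$. A reducible form of nonzero discriminant is equivalent to $y(bx^2+cxy+dy^2)$ with $b>0$ and $0\leq c<2b$, and its discriminant is $b^2(c^2-4bd)$. So the reducible classes counted by $N(Y)$ number at most
$$\sum_{1\leq b<\sqrt Y}2b\Bigl(\frac{Y}{2b^3}+1\Bigr)\ll Y.$$
Thus $N(Y)\ll Y$, and Theorem~\ref{cubic} follows. \qed

\begin{remark}
Let $S$ be a finite set of primes, and let $\Sigma$ be the set of nonzero integers with no prime factor outside $S$. Both theorems remain true if (i) and (ii) are required for all $h\in\Sigma$ at once; this contains \cite[Theorem~1.1]{Ben}. To see it, carry out the construction with $h=1$, but take $k>n^{n(|S|+1)}$ and $P$ at least as large as every prime in $S$. Multiply \eqref{split} by $(t^n+1)\prod_{q\in S}(t^n-q)$, so that every $h\in\Sigma$ is an $n$-th power modulo every $p_j$. Shrink $\cB$ so that $F(1,0)>0>F(1,2)$ on it. Subsection~\ref{local} then applies to each $h\in\Sigma$. The proof of Proposition~\ref{key}, with $U$ the group of elements that are units away from $S$, applies to any system of equations $F(x,y)=h_jp_j$ with $h_j\in\Sigma$. So some $G_j$ represents no element of $\Sigma$, and the rest is unchanged.
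\end{remark}

\end{document}
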